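\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\up}{\operatorname{up}}

\title{Operads from monoids and Tarski's finite basis problem\\
for finite-dimensional algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
We prove that, over any infinite field, no algorithm decides whether a
finite-dimensional nonassociative algebra has a finite basis of identities, nor
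whether two such algebras have the same identities. The operads of these
algebras are the suboperads generated by one binary element in the linear span
of Giraudo's operads $\T M$, for finite monoids $M$. We construct such operads
whose minimal relations occur in the arities prescribed by a counter program,
and we determine the form of their Hilbert series. We also show that finite
presentability is undecidable for the finitely generated non-symmetric
set-suboperads of $\T\N$.

\medskip
\noindent\textbf{R\'esum\'e.}
Sur tout corps infini, aucun algorithme ne d\'ecide si une alg\`ebre non
associative de dimension finie poss\`ede une base finie d'identit\'es. Nous le
d\'emontrons en simulant des programmes \`a compteurs dans les op\'erades de mots
de Giraudo. L'existence d'une pr\'esentation finie est \'egalement ind\'ecidable
pour les sous-op\'erades ensemblistes non sym\'etriques de type fini de $\T\N$.
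\end{abstract}

\section{Introduction}

An operad records the operations of a kind of algebra and the way they compose.
The first two things one asks of a combinatorial operad are a presentation and a
Hilbert series. Giraudo~\cite{Gir12} attached to each monoid $M$ an operad
$\T M$ of words on $M$ (see~\cite{MN93,BM03} for related constructions). Small
sets of words generate in it operads on trees, lattice paths, compositions and
directed animals. These non-symmetric examples all have a finite presentation
and an algebraic Hilbert series, found case by case~\cite{Gir15}. One would like
a method that applies to any finite set of generators.

\smallskip
For a finite monoid and linear generators, this is a classical question in
another language: describe the polynomial identities of a finite-dimensional
algebra. In characteristic zero the identities are finitely based for
associative algebras~\cite{Kem87} and for finite-dimensional Lie
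algebras~\cite{Ilt92}. In general they are not, by examples of
Polin~\cite{Pol76} and L'vov~\cite{Lvo78}; see~\cite{Dre26} for a survey. Tarski
asked whether the finite basis property of a finite algebraic structure is
decidable, and McKenzie~\cite{McK96} proved that it is not. His structures are
built on semilattices, and his theorem does not cover linear algebras. To our
knowledge, the problem for finite-dimensional algebras had not been settled.

\smallskip
We settle it here. Theorem~\ref{thm:main} turns a counter program into a
finite-dimensional algebra, with one product and structure constants $0,\pm1$,
whose minimal identities of large degree occur exactly in the degrees accepted
by the program, up to a shift. Over any infinite field, it follows that the
finite basis problem is undecidable, and in fact $\Sigma^0_2$-complete. Equality
of the identities of two algebras is undecidable too, whereas it is decidable
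for finite structures~\cite{Kal52}. The degrees of the minimal identities can be
the shifted primes. The codimension series can be differentially transcendental,
whereas it is holonomic for associative algebras with an identity in
characteristic zero~\cite{Ber14}. The operadic versions of these statements hold
over every field. We do not settle the problem for the non-multilinear
identities of algebras over a finite field.

\smallskip
Several ingredients have a history. Minsky machines are a standard tool for
varieties~\cite{KS95}, and identities that involve arbitrarily distant parts of a
monomial are the usual source of infinite bases~\cite{Pol76}. Anick~\cite{Ani85}
encoded undecidable problems in Hilbert series of finitely presented algebras,
and finitely presented operads with non-holonomic series are known~\cite{QXZZ}.
In those two works one chooses the relations. Here they are imposed by a
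finite-dimensional algebra, and all of them must be determined. Our method is to
identify them with the cycles of a configuration graph.

\smallskip
Section~\ref{sec:prelim} fixes notation and relates word operads to
finite-dimensional algebras. Section~\ref{sec:construction} contains the
construction and the main theorem, and Section~\ref{sec:examples} applies it to
particular programs. In Section~\ref{sec:TN} we return to set-operads and treat
$\T\N$ by a separate argument.

\section{Preliminaries and notations}\label{sec:prelim}

We write $[n]:=\{1,\dots,n\}$, and $\K$ denotes a field.

\subsection{Word operads and identities}

For a monoid $M$, the operad $\T M$ has $\T M(n):=M^n$. Permutations act on
positions, and
\begin{equation}
u\circ_i v:=(u_1,\dots,u_{i-1},\,u_iv_1,\dots,u_iv_m,\,u_{i+1},\dots,u_n).
\end{equation}
Its linear span $\K\T M$ has components $(\K M)^{\otimes n}$.

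An \emph{algebra} is a vector space with one bilinear product. A \emph{term} is
a planar binary tree whose leaves carry variables, from a countable totally
ordered set. Its \emph{shape} is the underlying tree and its \emph{degree} is its
number of leaves. Terms form a basis of the free algebra.

Let $R\neq0$ be an algebra with a finite basis. We evaluate a variable $x$ at
the generic element $\sum_\mu x_\mu\,\mu$, where $\mu$ runs over the basis and
the $x_\mu$ are commuting indeterminates. Let $\Id(R)$ be the kernel of this
evaluation. It is multihomogeneous, and for infinite $\K$ it is the usual ideal
of identities of $R$. The \emph{consequences} of a set of identities form the
smallest ideal that contains it and is closed under substitutions. We say that
$R$ is \emph{finitely based} if finitely many identities have all of $\Id(R)$ as
consequences.

Let $\Op(R)$ be the symmetric operad of multilinear maps $R^{\otimes n}\to R$
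generated by the product. Over any field, its relations are the multilinear
identities of $R$. Its Hilbert series, also called the codimension series of
$R$, is $H_R(t):=\sum_n\dim\Op(R)(n)\,t^n/n!$.

\begin{Proposition}\label{prop:dictionary}
Up to isomorphism, the operads $\Op(R)$ with $R$ finite-dimensional are exactly
the suboperads generated by one element of arity $2$ in the operads $\K\T M$ with
$M$ finite.
\end{Proposition}
\begin{proof}
A word $u$ acts on the space $\K^M$ by sending $(f_1,\dots,f_n)$ to the function
$m\mapsto\prod_jf_j(mu_j)$. This is a morphism of operads. It is injective on
$\K\T M$, as one sees by evaluating at $m=1$. So an element of arity $2$ defines
a product on $\K^M$ and generates the operad of this algebra.

Conversely, let $b_1,\dots,b_d$ be a basis of $R$. Let $M$ consist of a unit, an
absorbing element $\theta$, and elements $m_{ij}$ for $i,j\in[d]$, where
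$m_{ij}m_{kl}$ is $m_{il}$ if $j=k$ and $\theta$ otherwise. Put
$\bar m_{ij}:=m_{ij}-\theta$. To the multilinear map sending
$(b_{j_1},\dots,b_{j_n})$ to $b_i$, and the other tuples of basis vectors to $0$,
associate $\bar m_{ij_1}\otimes\dots\otimes\bar m_{ij_n}$. This linear
correspondence is injective and equivariant. It respects substitutions, because
$\theta\bar m_{kl}=0$ and $m_{ij}\bar m_{kl}=\delta_{jk}\bar m_{il}$. We apply it
in arities $n\geq2$ and send the unit to the unit.
\end{proof}

\subsection{Counter programs}

A \emph{machine} has $k\geq2$ counters, a finite set of states, and finitely many
instructions. A \emph{configuration} is a state together with a number of tokens
in each counter, and its \emph{size} is the total number of tokens. There are two
kinds of instructions.
\begin{itemize}
\item A \emph{move} $(q,i,j,q')$, with $i\neq j$, passes from state $q$ to state
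$q'$ and transfers one token from counter $i$ to counter $j$. It applies when
counter $i$ is not empty.
\item A \emph{test} $(q,i,q')$ passes from $q$ to $q'$. It applies when counter
$i$ is empty.
\end{itemize}
The configurations are the vertices of a directed graph, with one arc for each
application of an instruction. Arcs preserve the size.

A \emph{program} $\Pi$ is a machine in which at most one arc leaves each
configuration and there is no directed cycle. It has an initial state $q_0$ and
a final state, from which no instruction starts. Let $S(\Pi)$ be the set of all
$n$ such that the final state is reached from $q_0$ with $n$ tokens in counter
$1$ and none elsewhere.

To \emph{drain} $i$ into $j$ is to use a state $q$ with the move $(q,i,j,q)$ and
a test $(q,i,q')$. We \emph{close} $\Pi$ as follows. Starting in the final state,
drain $1$ into $2$, then drain each of $2,\dots,k$ into $1$, and return to $q_0$.
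Let $\tau_0$ be the last test, which leads to $q_0$. Let $Q$ be the set of
states of the closed machine and $G$ its graph. A \emph{cycle} of a graph is a
$\K$-linear combination of arcs with zero boundary.

\begin{Proposition}\label{prop:G}
If $n\notin S(\Pi)$, then $G$ has no nonzero cycle in size $n$. If $n\in S(\Pi)$,
the cycles in size $n$ are the multiples of one directed cycle $C_n$. This cycle
tests every counter and uses $\tau_0$ exactly once.
\end{Proposition}
\begin{proof}
At most one arc leaves each vertex, so the cycles are spanned by the directed
cycles, and these are disjoint. A directed cycle lies neither within $\Pi$ nor
within the added drains. So it passes through all these drains, and after
$\tau_0$ it is in the initial configuration of size $n$.
\end{proof}

\section{A construction from counter programs to operads}\label{sec:construction}

We fix a program $\Pi$ and its closure.

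\subsection{The construction}

\subsubsection{Algebras from rules}

Consider a finite set of \emph{types} and a finite set of \emph{rules}
$\mu\nu\to\pm\rho$ between types. The associated algebra has the types as a
basis. The product $\mu\nu$ is the sum of the right members of the rules with
left member $\mu\nu$.

A \emph{typing} of a term gives a type to every node, leaves included, so that
each internal node and its two children obey a rule. The generic value of a term
is a sum over its typings. A typing contributes the type of the root, times the
signs of the rules used, times $x_\mu$ for each leaf $x$ of type $\mu$. A type is
\emph{raw} if it occurs in no right member. Only leaves can have a raw type.

\subsubsection{Stacks and full terms}

The \emph{height} of a node is the number of internal nodes on the path that
starts at this node and follows left children. A \emph{right comb} is a term
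$y_1(y_2(\cdots y_p))$ where the $y_j$ are variables. A \emph{stack} is a term
\begin{equation}
(\cdots(((ab)x_1)x_2)\cdots)x_m,\qquad m\geq0,
\end{equation}
where $a$ and the $x_j$ are variables, and $b$ is either a variable or a product
$b'b''$ of two variables. We call $ab$ the \emph{base} and $x_1,\dots,x_m$ the
\emph{pushed letters}. The base is \emph{open} if $b$ is a variable, and
\emph{closed} otherwise.

A \emph{command} consists of two states $q,q'$, two words $u,u'\in[k]^d$ with
$d\leq2$, and a set $Z\subseteq[k]$ of tested counters. We use the following
commands:
\begin{itemize}
\item for each move $(q,i,j,q')$, the command with $u=i$, $u'=j$, $Z=\emptyset$;
\item for each test $(q,i,q')$, the command with $d=0$ and $Z=\{i\}$;
\item for each $q\in Q$ and $i<j$, the \emph{swap} with $q'=q$, $u=ij$, $u'=ji$,
$Z=\emptyset$.
\end{itemize}
Number the commands by $\tau\in[c]$ and put $L:=3c+2$. A \emph{full term} of
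command $\tau$ is a term
\begin{equation}\label{eq:full}
(z_1s_1)\Bigl((z_2s_2)\bigl(\cdots((z_ks_k)(PP'))\cdots\bigr)\Bigr)
\end{equation}
subject to these conditions. The $z_i$ are variables and the $s_i$ are stacks.
For $i\in Z$, the stack $s_i$ is a closed base with no pushed letter. Finally,
$P$ and $P'$ are right combs with $3\tau$ and $L+d-3\tau$ leaves.

We call the leaves of $PP'$, from left to right,
$z_{k+1},\dots,z_{k+L},y_1,\dots,y_d$. The $y_j$ are the \emph{movers}. The
\emph{frame} of the term consists of $z_1,\dots,z_{k+L}$ and of the $k$ bases. It
is \emph{closed} if all the bases are closed, and it then has $n_0:=4k+L$
letters. The multiset of pushed letters and movers is the \emph{content} of the
term.

\subsubsection{The algebra $A$}

Take raw types $\zeta_j$ for $j\in[k+L]$ and $e_i,\alpha_i,\beta_i',\beta_i''$ for
$i\in[k]$. Take also types $\beta_i$ and $\sigma_i$ for $i\in[k]$, and
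\emph{output} types $o_q$ for $q\in Q$. The \emph{stack rules} are
\begin{equation}
\beta_i'\beta_i''\to\beta_i,\qquad
\alpha_i\beta_i\to\sigma_i,\qquad
\sigma_ie_i\to\sigma_i .
\end{equation}

Each command has a positive and a negative \emph{template}. Both are obtained
from~\eqref{eq:full} by replacing each $z_j$ by $\zeta_j$, each $s_i$ with
$i\notin Z$ by a leaf $\sigma_i$, and each $s_i$ with $i\in Z$ by the tree
$\alpha_i(\beta_i'\beta_i'')$. In the positive template $y_j$ is replaced by
$e_{u_j}$ and the root is labelled by $+o_q$. In the negative one $y_j$ is
replaced by $e_{u'_j}$ and the root is labelled by $-o_{q'}$. Every other
internal node of a template is labelled by a new type, used nowhere else. For
each internal node of each template, we add the rule saying that the labels of
its children produce its label.

Let $A$ be the resulting algebra. Its structure constants are $0$ and $\pm1$. A
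term is \emph{admissible} if it has a typing in $A$, and \emph{partial} if it is
admissible and not full. These properties depend only on the shape. A
\emph{factor} of a term is obtained by taking a subterm and replacing some of its
subterms by variables. Factors of admissible terms are admissible.

\begin{Proposition}\label{prop:shapes}
\begin{enumerate}
\item[(i)] In a typing, a node of height at least $3$ has a type $\sigma_i$. The
terms of degree at least $2$ that have a typing with root $\sigma_i$ are exactly
the stacks.
\item[(ii)] Every typing of a full term follows one of the two templates of its
command, from the root down to the leaves of the template.
\item[(iii)] An admissible term that has a full factor is full. A term that has a
full term with closed frame as a proper factor is not admissible.
\item[(iv)] There are finitely many inadmissible shapes whose proper factors are
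all admissible.
\end{enumerate}
\end{Proposition}
\begin{proof}
(i) In a template all heights are at most $2$, and a leaf that is a left child is
raw. So a node whose type comes from an internal node of a template has height at
most $2$. A node of type $\beta_i$ has height at most $1$. The second assertion
follows from the stack rules.

(ii) For a term, follow right children from the root, and let $r$ count the nodes
met whose left child is internal. A full term has $r=k+1$. A term whose root has
a type other than an output has $r\leq k$. So a typing of a full term of command
$\tau$ starts with the root rule of a template, say of command $\tau'$ with $d'$
movers. The new types force the typing to follow this template. Its two right
combs have raw leaves, so that
\[
3\tau\leq3\tau'\qquad\text{and}\qquad L+d-3\tau\leq L+d'-3\tau'.
\]
Thus $0\leq3(\tau'-\tau)\leq2$, and $\tau'=\tau$.

(iii) Restrict a typing of the term to the factor. By (ii), the root of the
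factor has an output type. Outputs occur in no left member, so this node is the
root of the whole term. Leaves of the factor with a raw type are leaves of the
whole term. The other leaves lie in stacks $s_i$ with $i\notin Z$. At the root of
such a stack the type is $\sigma_i$, so the whole term has a stack there by (i).
If the frame of the factor is closed, all its leaves have raw types.

(iv) Let $t$ be such a shape. Suppose that it has internal nodes
$v_1,v_2,v_3,v_4$, each the left child of the previous one. The subterm at $v_2$
is admissible, so it is a stack by (i). Hence so is the subterm at $v_3$.
Replacing the subterm at $v_4$ by a leaf gives an admissible term. In a typing of
this term, $v_1$ has a type $\sigma_i$, and therefore $v_2$ and $v_3$ have this
type too. By (i) we can retype the subterm of $t$ at $v_3$ with root $\sigma_i$.
Then $t$ is admissible, a contradiction.

So all heights in $t$ are at most $3$. Now, an admissible term is a factor of a
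template in which the leaves $\sigma_i$ are replaced by stacks. If its heights
are at most $3$, its degree is bounded. This applies to the two subterms at the
children of the root of $t$.
\end{proof}

By (i), the algebra $A$ satisfies
\begin{equation}\label{eq:comm}
((vz)x)y=((vz)y)x .
\end{equation}
This identity allows any reordering of the pushed letters of a stack. Let $J$ be
the ideal of consequences of~\eqref{eq:comm} and of the multilinear terms whose
shapes are those of (iv). It is finitely based, it contains all inadmissible
terms, and $J\subseteq\Id(A)$.

\subsubsection{The algebras $B$ and $A'$}

Partial terms may satisfy accidental identities in $A$. We remove these with a
second algebra.

In an admissible term, consider the nodes of height at least $3$ that are not
left children. The subterm at each of them is a stack with at least two pushed
letters. Replace these stacks by their bases, mark the roots of these bases, and
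forget the variables. The result is the \emph{skeleton} of the term. There are
finitely many skeletons. In a skeleton all heights are at most $2$, and a marked
node has height $1$ and is not a left child.

A \emph{pumping} of a skeleton is a term obtained by pushing any number of
letters, possibly none, at each marked node. Every pumping $t'$ of the skeleton
of a partial term $t$ is partial. Indeed, a typing of $t$ gives one of $t'$ in
which the pumped stacks have types $\sigma_i$. If $t'$ were full, then by
Proposition~\ref{prop:shapes}(ii) these stacks would be among the $s_i$ with
$i\notin Z$, and $t$ would be full as well.

Let $\kappa$ be the skeleton of a partial term. Take one type for each node of
$\kappa$, and one rule for each internal node. For each marked node $p$, add a
raw type $e_p$ and the \emph{pushing rule} $p\,e_p\to p$. Let $B_\kappa$ be the
resulting algebra, and let $B$ be the direct product of all the $B_\kappa$.

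\begin{Proposition}\label{prop:B}
We have $J\subseteq\Id(B)$, and full terms vanish in $B$. Partial terms, taken up
to the order of the pushed letters at the marked nodes, are linearly independent
in $B$.
\end{Proposition}
\begin{proof}
A term with a typing in $B_\kappa$ is a factor of a pumping of $\kappa$. It is
therefore partial, by Proposition~\ref{prop:shapes}(iii). So full terms and
inadmissible terms vanish in $B$.

In a typing of $((vz)x)y$ in $B_\kappa$, the root uses a pushing rule, since
otherwise $\kappa$ would have a node of height $3$. Its left child also uses this
rule, since marked nodes have height $1$. Hence~\eqref{eq:comm} holds in
$B_\kappa$.

Let $t$ be partial with skeleton $\kappa$. It has a unique typing in $B_\kappa$
in which the root has the type of the root of $\kappa$ and all leaves are raw.
The contribution of this typing records the variable at each leaf of $\kappa$ and
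the multiset of letters pushed at each marked node. So it occurs in the value of
$t$ and of its reorderings, and in the value of no other term.
\end{proof}

Finally, let $A'$ be the algebra defined by the stack rules and the positive
template of $\tau_0$ alone, with $e_1,\dots,e_k$ identified to one type $e$. A
typing in $A'$ of a term of degree at least $2$ yields a typing in $A$. Thus
$J\subseteq\Id(A')$, and full terms of commands other than $\tau_0$ vanish in
$A'$. We set
\begin{equation}
R:=A\times B,\qquad R':=A\times B\times A' .
\end{equation}

\subsection{Properties of the construction}

\subsubsection{Identities are cycles}

Write $x_i$ for the indeterminate $x_{e_i}$, and call it the letter $x$ with
\emph{colour} $i$. The \emph{pushed monomial} $m$ of a full term is the product
of the $x_i$ over all $i$ and all pushed letters $x$ of $s_i$. Put
$y_u:=(y_1)_{u_1}\cdots(y_d)_{u_d}$. By Proposition~\ref{prop:shapes}(ii), a full
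term with frame $\varphi$ has in $A$ the value
\begin{equation}\label{eq:value}
\Phi_\varphi\cdot\bigl(m\,y_u\,o_q-m\,y_{u'}\,o_{q'}\bigr).
\end{equation}
Here $\Phi_\varphi$ is the product of the $(z_j)_{\zeta_j}$ and of one factor for
each base. This factor is $a_{\alpha_i}b'_{\beta_i'}b''_{\beta_i''}$ if the $i$th
base is closed, and $a_{\alpha_i}b_{\beta_i}+a_{\sigma_i}b_{e_i}$ if it is open.

Fix a frame $\varphi$ and a content with $n$ letters, and define a graph
$\Gamma$. Its vertices are the pairs $(q,w)$, where $q\in Q$ and $w$ is a
monomial obtained by colouring the letters of the content. Its arcs are the full
terms with this frame and content, up to the order of the pushed letters. The
term in~\eqref{eq:value} is an arc from $(q,my_u)$ to $(q',my_{u'})$.

Counting the letters of each colour maps the vertices of $\Gamma$ to the
configurations of size $n$. We extend this to a linear map $\pi$ on arcs, which
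sends moves and tests to the corresponding arcs of $G$ and swaps to $0$. It sends
cycles to cycles. The fibre over each configuration is connected by swaps.

\begin{Proposition}\label{prop:cycles}
Modulo $J$, a multihomogeneous identity of $R$ is a sum $\sum_\varphi f_\varphi$,
where $f_\varphi$ is a cycle of the graph $\Gamma$ with frame $\varphi$.
Conversely, every such sum is an identity of $R$. It is an identity of $R'$ if
and only if $\pi(f_\varphi)=0$ for all $\varphi$. A cycle $f$ with $\pi(f)\neq0$
exists in $\Gamma$ if and only if $\varphi$ is closed and $n\in S(\Pi)$.
\end{Proposition}
\begin{proof}
By Proposition~\ref{prop:B}, the identities of $B$ are, modulo $J$, the
combinations of full terms. When the indeterminates $x_{\sigma_i}$ are set to
$0$, the polynomial $\Phi_\varphi$ becomes a monomial that determines $\varphi$
and involves no coloured letter. So by~\eqref{eq:value}, a combination of full
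terms vanishes in $A$ exactly when its part in each frame is a cycle.

If the $i$th base of $\varphi$ is open, no arc of $\Gamma$ tests counter $i$. So
by Proposition~\ref{prop:G}, a cycle $f$ has $\pi(f)=0$ unless $\varphi$ is
closed and $n\in S(\Pi)$. In that case $C_n$ lifts to a path of $\Gamma$, which
we close up by swaps. Moreover, every cycle $f$ then satisfies
$\pi(f)=\lambda C_n$, where $\lambda$ is the sum of the coefficients in $f$ of the
arcs of command $\tau_0$.

For any frame, this sum $\lambda$ vanishes exactly when $\pi(f)$ does. The value
of $f$ in $A'$ is $0$ if $\lambda=0$. Otherwise it is
$\lambda\,\Phi_\varphi\prod_xx_e$ times an output type, with $x$ running over the
content. Distinct closed frames give distinct monomials, so the criterion for
$R'$ follows.
\end{proof}

\subsubsection{Local cycles}

A cycle $f$ of $\Gamma$ is \emph{local} if $\pi(f)=0$ and the pushed monomials of
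its arcs have a common divisor of degree at least $n-4$.

\begin{Proposition}\label{prop:local}
Every cycle $f$ with $\pi(f)=0$ is a linear combination of local cycles. Modulo
$J$, every local cycle is a substitution instance of an identity of $R'$ of
degree at most $n_0+4$.
\end{Proposition}
\begin{proof}
We first reduce to swaps. Consider the arcs of $\Gamma$ over a given arc of $G$.
Give the mover, if there is one, the extra colour $0$. These arcs are then the
colourings of the content with prescribed numbers of letters of each colour. Any
two of them are linked by a sequence of exchanges of the colours of two letters.

Let $\varepsilon$ and $\varepsilon'$ differ by one exchange. Their sources are
equal, or are joined by a swap whose movers are the two letters exchanged. The
same holds for their targets. Adding these swaps to $\varepsilon-\varepsilon'$,
with suitable signs, gives a cycle. It is local, since it involves only the two
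letters and the mover. Now $\pi(f)=0$ says that the coefficients in $f$ of the
arcs over each arc of $G$ sum to $0$. So modulo local cycles, $f$ consists of
swaps.

For swaps we use the usual confluence argument. A swap with equal movers is a
loop, hence a local cycle. The two swaps that differ by the order of their movers
go in opposite directions, and their sum is a local cycle. So we may keep only
the \emph{sorting} arcs, which replace $x_iy_j$ by $x_jy_i$ with $x>y$ and $i<j$.
These arcs strictly increase the sum, over all letters, of the rank of the letter
times its colour. In each fibre, exactly one vertex is the source of no sorting
arc. Hence every maximal sorting path in the fibre ends at this vertex.

We claim that all maximal sorting paths from a vertex $v$ are congruent modulo
local cycles. The first arcs of two such paths involve together at most four
letters. After each of these two arcs, go on sorting these letters among
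themselves. Both routes reach the same vertex, so their difference is a local
cycle. The claim follows by induction, applied to the targets of the two first
arcs. Let $p(v)$ be the common class of these paths. A sorting arc from $v$ to
$w$ is congruent to $p(v)-p(w)$, so every cycle of sorting arcs is congruent to
$0$. This proves the first assertion.

Now let $f$ be local, with common divisor $m'$. Let $i$ be a colour that occurs in
$m'$. No arc of $f$ tests counter $i$. Let $w_i$ be the $i$th base with the
letters of colour $i$ of $m'$ pushed on it. By~\eqref{eq:comm}, we may assume
that in each term of $f$ the stack $s_i$ is $w_i$ with further letters pushed.
For all such $i$, replace $w_i$ by a product of two new variables. We get a
combination $f^\circ$ of full terms with a common frame and at most four letters
of content.

The boundary of $f^\circ$ is that of $f$ divided by $m'$, and $\pi(f^\circ)$ is a
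translate of $\pi(f)$. Both vanish, so $f^\circ\in\Id(R')$ by
Proposition~\ref{prop:cycles}. We recover $f$ by substituting, for each pair of
new variables, the two terms of which $w_i$ is the product.
\end{proof}

\begin{Theorem}\label{thm:main}
From a program $\Pi$ one can compute two finite-dimensional algebras $R$ and $R'$,
with structure constants $0,\pm1$ independent of the field, and integers $n_0$
and $N$, with the following properties. Let $\K$ be infinite and $S:=S(\Pi)$.
\begin{enumerate}
\item[(i)] All identities of $R'$ follow from those of degree at most $N$.
\item[(ii)] We have $\Id(R')\subseteq\Id(R)$, and these ideals differ in degree
$n$ if and only if $n-n_0\in S$.
\item[(iii)] For $n>N$, the algebra $R$ has an identity of degree $n$ that does
not follow from its identities of smaller degree if and only if $n-n_0\in S$.
\item[(iv)] We have
\begin{equation}\label{eq:Hilbert}
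H_R(t)+t^{n_0}\sum_{n\in S}\frac{t^n}{n!}\ \in\ \Q[t,e^t].
\end{equation}
\end{enumerate}
Over an arbitrary field, (iv) holds, and (i)--(iii) hold for the relations of the
operads $\Op(R)$ and $\Op(R')$.
\end{Theorem}
\begin{proof}
All the finite sets used in the construction have explicit bounds, so the
construction is effective. Let $N\geq n_0+4$ bound the degrees of the generators
of $J$. Then (i) follows from Propositions~\ref{prop:cycles}
and~\ref{prop:local}, and (ii) follows from Proposition~\ref{prop:cycles}.

By Proposition~\ref{prop:cycles}, $\Id(R)$ is spanned by $\Id(R')$ and by cycles
with closed frames. Multiply a full term with closed frame by a term, or
substitute a term of degree at least $2$ for one of its variables. By
Proposition~\ref{prop:shapes}(iii), the result is inadmissible, so it lies in
$J$. Hence the consequences of degree $n$ of the identities of $R$ of smaller
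degree all lie in $\Id(R')$. For $n>N$ they span the degree $n$ part of
$\Id(R')$, by (i). So (iii) follows from (ii).

These arguments use no division, and they involve only multilinear identities
and substitutions when the initial identity is multilinear. The cycle given by
Proposition~\ref{prop:cycles} can be chosen multilinear. This gives the
statements on operads over any field.

It remains to prove (iv). By Propositions~\ref{prop:B} and~\ref{prop:cycles},
$\dim\Op(R)(n)$ is the number of classes of multilinear partial terms of degree
$n$, plus the sum of the ranks of the boundary maps of the multilinear graphs
$\Gamma$ of this degree. A skeleton with $s$ leaves and $r$ marked nodes
contributes $t^s(e^t-1-t)^r$ to $H_R(t)$.

Fix the set $U\subseteq[k]$ of positions of the open bases. The corresponding
frames have $n_0-|U|$ letters and contribute
$t^{n_0-|U|}\sum_nr_U(n)\,t^n/n!$, where $r_U(n)$ is the rank for a content of
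$n$ distinct letters. The graph $\Gamma$ then has $|Q|k^n$ vertices. Its fibres
are connected, so it has as many components as the graph obtained from the size
$n$ part of $G$ by deleting the tests of the counters in $U$. The latter graph has
$V(n)$ vertices and $E_U(n)$ arcs, where $V$ and $E_U$ are polynomials. By
Proposition~\ref{prop:G}, the dimension $\gamma_U(n)$ of its space of cycles is
$1$ if $U=\emptyset$ and $n\in S$, and $0$ otherwise. Therefore
\[
r_U(n)=|Q|k^n-V(n)+E_U(n)-\gamma_U(n),
\]
and~\eqref{eq:Hilbert} follows.
\end{proof}

\section{Some operads obtained by the construction}\label{sec:examples}

By Proposition~\ref{prop:dictionary}, each $\Op(R)$ below is generated by one
binary element of $\K\T M$ for a finite monoid $M$, and this element can be
computed from $R$.

\subsection{Tarski's problem}

Let $\mathcal N$ be a deterministic two-counter machine in the sense of
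Minsky~\cite{Min67}, with increments, decrements and zero tests, started with
empty counters. Suppose that some of its states are marked. These machines
simulate Turing machines. So it is $\Pi^0_1$-complete to decide whether the run
never visits a marked state, and $\Sigma^0_2$-complete to decide whether it does
so only finitely often.

We associate with $\mathcal N$ a program $\Pi_{\mathcal N}$ with four counters.
Counter $1$ is a reservoir, counters $2$ and $3$ are those of $\mathcal N$, and
counter $4$ collects waste. Before each step of $\mathcal N$, the program moves a
token from $1$ to $4$. If this is impossible, it accepts when the current state
of $\mathcal N$ is marked, and stops otherwise. An increment takes its token from
$1$, and stops if there is none. A decrement sends its token to $4$.

The reservoir decreases at each simulated step and never increases, so there is
no directed cycle. Let $r_j$ be the number of tokens taken from the reservoir by
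the first $j$ steps. The sequence $(r_j)$ is strictly increasing and
$j\leq r_j\leq2j$. Moreover,
\begin{equation}\label{eq:marked}
S(\Pi_{\mathcal N})=\{r_j:\text{the state of $\mathcal N$ after $j$ steps is marked}\}.
\end{equation}

\begin{Theorem}\label{thm:Tarski}
Let $\K$ be an infinite field. For finite-dimensional $\K$-algebras given by
structure constants $0,\pm1$, deciding whether an algebra is finitely based is
$\Sigma^0_2$-complete, and deciding whether two algebras have the same identities
is $\Pi^0_1$-complete. In particular, both problems are undecidable.

Over any field, no algorithm decides, given a finite monoid $M$ and a binary
element of $\K\T M$ with integer coefficients, whether the suboperad it generates
is finitely presented.
\end{Theorem}
\begin{proof}
Apply Theorem~\ref{thm:main} to $\Pi_{\mathcal N}$. In each degree there are
finitely many independent identities, up to renaming the variables. So $R$ is
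finitely based, and likewise $\Op(R)$ is finitely presented, exactly when $S$ is
finite. Also, $\Id(R)=\Id(R')$ exactly when $S$ is empty. With~\eqref{eq:marked},
this proves the hardness statements.

For the upper bounds, fix $n$ and $N$. Linear algebra over the prime field
decides whether two algebras have the same identities of degree $n$. It also
decides whether the identities of degree $n$ follow from those of degree at most
$N$.
\end{proof}

\subsection{Prime numbers}

\begin{Corollary}
There are a finite-dimensional $\Q$-algebra $R$ and an integer $n_0$ such that,
for all large $n$, the algebra $R$ has an identity of degree $n$ that does not
follow from those of smaller degree if and only if $n-n_0$ is prime.
\end{Corollary}
\begin{proof}
We perform trial division with four counters. The program stops whenever a
required move is impossible. To branch on a counter being nonempty, it moves a
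token from $1$ to $4$, or from $2$ to $3$, and moves it back. It starts by moving
two tokens from $1$ to $2$, and goes on as follows.
\begin{enumerate}
\item[(a)] If counter $1$ is empty, accept. Otherwise go to (b).
\item[(b)] Move a token from $2$ to $3$. If counter $1$ is empty, go to (d).
Otherwise move a token from $1$ to $4$, then go to (c) if counter $2$ is empty,
and to (b) if it is not.
\item[(c)] Drain $3$ into $2$. If counter $1$ is empty, stop. Otherwise go to (b).
\item[(d)] Drain $3$ into $2$ and $4$ into $1$. Move a token from $1$ to $2$, and
go to (a).
\end{enumerate}
The total of counters $2$ and $3$ never decreases, and each complete pass through
(d) increases it. Between two such passes, each repetition of (b) decreases
counter $1$. So there is no directed cycle. From the initial configuration of
size $n$, this total takes the values $d=2,3,\dots$ in turn. The program stops at
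the first $d<n$ that divides $n-d$, and accepts if $d$ reaches $n$. So $S$ is the
set of primes, and Theorem~\ref{thm:main}(iii) applies.
\end{proof}

\subsection{Transcendental Hilbert series}

\begin{Corollary}
Over every field, there is a finite-dimensional algebra whose codimension series
satisfies no nontrivial algebraic differential equation over $\mathbb C(t)$.
\end{Corollary}
\begin{proof}
Choose $\mathcal N$ so that its marked times $j_1<j_2<\cdots$ satisfy
$j_{i+1}/j_i\to\infty$. By~\eqref{eq:marked}, the ratios of consecutive elements
of $S$ tend to infinity as well. By the gap theorem of Maillet and Ostrowski
(see~\cite{LR86}), a series $\sum_ia_it^{n_i}$ with all $a_i\neq0$ and
$n_{i+1}/n_i\to\infty$ is not differentially algebraic. The differentially
algebraic series form a ring containing $\Q[t,e^t]$, so~\eqref{eq:Hilbert} gives
the result.
\end{proof}

\section{Set-suboperads of $\T\N$}\label{sec:TN}

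Most examples of~\cite{Gir12} are non-symmetric set-suboperads of $\T\N$, where
$\N$ is the additive monoid. We show that their presentation problem is
undecidable too. In this section all operads are non-symmetric set-operads.

\subsection{Operads from pairs of words}

Let $\Sigma:=[c]$ and $D:=2c+2$. Define morphisms from $\Sigma^*$ to words on $\N$
by $\dn(a):=(D+a,D)$ and $\up(a):=(D,D+a)$. All these letters lie in
$[D,3D/2)$. For $s=(u,v)\in\Sigma^*\times\Sigma^*$, put
\begin{equation}
\langle s\rangle:=\dn(u)\;0\;\up(\tilde v),
\end{equation}
where $\tilde v$ is $v$ reversed. Substituting $\langle s'\rangle$ at the letter
$0$ of $\langle s\rangle$ gives $\langle ss'\rangle$.

Let $W$ be a submonoid of $\Sigma^*\times\Sigma^*$ generated by finitely many
elements other than the unit. Let $\mathcal O_W$ be the suboperad of $\T\N$
generated by the corresponding words. Each element of $\mathcal O_W$ has exactly
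one letter $0$, and its other letters are at least $D$. The letter $0$ separates
its \emph{left part} from its \emph{right part}.

\begin{Proposition}\label{prop:unique}
Each element of $\mathcal O_W$ is obtained in exactly one way from a word
$\langle s\rangle$, with $s\in W$, by substituting elements of $\mathcal O_W$ at
its nonzero letters.
\end{Proposition}
\begin{proof}
For existence, split a tree of generators along the path leading to the letter
$0$. For uniqueness, call a letter \emph{low} if it is less than $2D$. The low
letters form the word $\langle s\rangle$, so $s$ is determined. Between two
consecutive low letters $a$ and $a'$ stands a right part shifted by $a$, followed
by a left part shifted by $a'$. We must show that the cut between them is
determined.

The \emph{floor} of a nonempty word $y$ is its subword of letters less than
$\min y+D/2$. We use two facts.

First, the floor of a nonempty prefix $y$ of a left part is a shifted prefix of a
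word $\dn(u)$. This is clear if $y$ has a low letter. Otherwise $y$ is a shifted
prefix of the left part of the element substituted at the first letter, and we use
induction.

Second, if $r$ and $ry$ are right parts and $y$ is nonempty, then the floor of $y$
is a shift of a nonempty word $\up(v)$. This is clear if $y$ has a low letter,
since the low letters of $r$ and of $ry$ both form words of this kind. Otherwise
$r$ and $ry$ have the same last low letter $a$. Delete everything up to and
including this letter, and subtract $a$. We get two shorter right parts, and we
use induction.

Two different cuts would enclose a nonempty word to which both facts apply, up to
shifts. Its floor would have at least two letters and would begin both with an
ascent and with a descent.
\end{proof}

\begin{Proposition}\label{prop:fp}
The operad $\mathcal O_W$ is finitely presented if and only if the monoid $W$ is.
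\end{Proposition}
\begin{proof}
Call a tree of generators a \emph{spine} if all its substitutions take place at
the letter $0$. Spines are the words on the generators of $W$. By
Proposition~\ref{prop:unique} and induction, two trees have the same value exactly
when they are linked by relations of $W$ applied to spines. So a presentation of
$W$ gives one of $\mathcal O_W$.

Conversely, a tree is a spine exactly when all the letters of its value are low,
and every connected subtree of a spine is a spine. So a relation of
$\mathcal O_W$ that applies to a spine is a relation between spines. Hence the
relations between spines in a finite presentation of $\mathcal O_W$ present $W$.
\end{proof}

\subsection{Undecidability}

\begin{Theorem}
No algorithm decides whether a given finite set of words generates a finitely
presented non-symmetric suboperad of $\T\N$.
\end{Theorem}
\begin{proof}
Let $g,h\colon I^*\to\Delta^*$ be an instance of Post's correspondence problem. It
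is undecidable whether $g(w)=h(w)$ for some nonempty word $w$~\cite{Pos46}. We use
a standard padding, as in~\cite{CHK99}. Let $\Sigma$ consist of $I$, $\Delta$ and
three new letters $d$, $\vdash$, $\dashv$. Let $\ell$ (resp.\ $r$) insert $d$
before (resp.\ after) each letter of a word. Let $W$ be generated by the
following pairs, for $i\in I$:
\begin{align*}
x_\vdash&:=({\vdash},\,{\vdash}), &
x_i&:=(d\,i,\ \ell(g(i))), &
x_\dashv&:=(d\,{\dashv},\ d\,{\dashv}),\\
y_\vdash&:=({\vdash}\,d,\ {\vdash}\,d), &
y_i&:=(i\,d,\ r(h(i))), &
y_\dashv&:=({\dashv},\,{\dashv}).
\end{align*}

The first component of each generator has exactly one letter other than $d$. So
two factorizations of an element of $W$ have the same sequence of indices. Compare
the numbers of letters $d$ between consecutive indices in the first component. At
the first difference, one factorization has $x_\vdash$ and the other has
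$y_\vdash$. They must then continue with $x_i$ and $y_i$ respectively, until they
reach $x_\dashv$ and $y_\dashv$. Repeating this argument, we see that they differ
by disjoint blocks of the form
\begin{equation}\label{eq:post}
x_\vdash\,x_{i_1}\cdots x_{i_n}\,x_\dashv
\quad\text{against}\quad
y_\vdash\,y_{i_1}\cdots y_{i_n}\,y_\dashv .
\end{equation}
The letters $\vdash$ and $\dashv$ also delimit these blocks in the second
component. So the second components agree exactly when
$g(i_1\cdots i_n)=h(i_1\cdots i_n)$ for each block.

Thus $W$ is presented by the relations~\eqref{eq:post}, one for each word $w$ with
$g(w)=h(w)$. None of them follows from the others, since no side of one is a
factor of a side of another. If there is no nonempty solution, only the empty
word gives a relation. If there is one, all its powers are solutions and there are
infinitely many relations. We conclude by Proposition~\ref{prop:fp}.
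\end{proof}

\end{document}
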